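\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\allowdisplaybreaks
\newcommand{\RR}{\mathbb R}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The fast switching limit in a chemotaxis model]{A short proof of the fast switching limit in a chemotaxis model with indirect signal production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lauren\c{c}ot and Stinner proved that solutions to a two-dimensional, partially diffusive chemotaxis system with phenotype switching converge to a solution to the parabolic-parabolic Keller-Segel system as the switching rate tends to infinity. A short proof of their theorem is given. The Keller-Segel density is split into two phenotypes which obey the switching law exactly, and the distance to this pair is controlled by one $L_2$-estimate. Neither compactness nor preliminary uniform bounds are needed, and uniqueness of the limit comes as a by-product. The convergence is uniform in time on every compact subinterval of the maximal existence interval of the limit, which is $[0,\infty)$ for subcritical mass.
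\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RR^2$ be a bounded domain with smooth boundary and let $D$, $\alpha$, $\theta$ be positive. The chemotaxis system
\begin{subequations}\label{PS}
\begin{align}
\partial_t u_\gamma &= \dv(\nabla u_\gamma-u_\gamma\nabla w_\gamma)-\gamma(u_\gamma-\theta v_\gamma) &&\text{in } (0,\infty)\times\Omega, \label{PS1}\\
\partial_t v_\gamma &= \gamma(u_\gamma-\theta v_\gamma) &&\text{in } (0,\infty)\times\Omega, \label{PS2}\\
\partial_t w_\gamma &= D\Delta w_\gamma-\alpha w_\gamma+v_\gamma &&\text{in } (0,\infty)\times\Omega, \label{PS3}
\end{align}
\end{subequations}
with homogeneous Neumann conditions for $u_\gamma$ and $w_\gamma$ and initial value $(u_0,v_0,w_0)$, describes cells which alternate between two states at a rate of order $\gamma>0$. Those with density $u_\gamma$ diffuse and move up the gradient of a signal $w_\gamma$, while those with density $v_\gamma$ stay at rest and produce this signal. Global well-posedness is proved in \cite{LaSt2021}. A variant in which both phenotypes diffuse is studied in \cite{MLP2022,PaWi2023}.

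For large $\gamma$, switching should force $u_\gamma\approx\theta v_\gamma$. Adding \eqref{PS1} and \eqref{PS2}, one then expects the total density $n_\gamma:=u_\gamma+v_\gamma$ and the signal $w_\gamma$ to approach the solution to the Keller-Segel system
\begin{subequations}\label{KS}
\begin{align}
\partial_t n &= \kappa\dv(\nabla n-n\nabla w), \qquad \kappa:=\frac{\theta}{1+\theta}, \label{KS1}\\
\partial_t w &= D\Delta w-\alpha w+\frac{n}{1+\theta}, \label{KS2}
\end{align}
\end{subequations}
with homogeneous Neumann conditions and initial value $(n_0,w_0)$, where $n_0:=u_0+v_0$. This cannot hold for all times in general, since \eqref{KS} has solutions which blow up \cite{HeVe1997}. For the fully diffusive variant, Painter and Winkler \cite[Lemmas~4.9 and~4.10]{PaWi2023} justify the limit under a boundedness assumption. For \eqref{PS}, Lauren\c{c}ot and Stinner \cite[Theorem~1.1]{LaSt2024} justify it unconditionally, for short times in general and for all times when the mass is subcritical. We give a simpler proof of their theorem, in the following form. The subscript $+$ indicates non-negative functions.

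\begin{theorem}\label{thm:main}
Consider
\begin{equation}\label{ic}
(u_0,v_0,w_0)\in W^1_{3,+}(\Omega)\times W^1_{3,+}(\Omega)\times W^2_{2,+}(\Omega),\qquad n_0:=u_0+v_0,
\end{equation}
with $M:=\|n_0\|_1>0$, and let $(u_\gamma,v_\gamma,w_\gamma)$ be the corresponding solution to \eqref{PS}. There are $T_\infty\in(0,\infty]$ and a pair $(n,w)$ such that, for every $T\in(0,T_\infty)$, $(n,w)$ is the unique weak-strong solution to \eqref{KS} on $[0,T]$ (see Definition~\ref{def:ws}) and
\begin{equation}\label{cv}
\lim_{\gamma\to\infty}\ \sup_{t\in[0,T]}\Big\{\|n_\gamma(t)-n(t)\|_2+\|w_\gamma(t)-w(t)\|_{W_2^1}\Big\}=0 .
\end{equation}
Here $T_\infty$ is the maximal existence time of $(n,w)$, and $T_\infty=\infty$ if $M<4\pi(1+\theta)D$.
\end{theorem}

This contains \cite[Theorem~1.1]{LaSt2024}, where $n_\gamma$ converges in $L_2((0,T)\times\Omega)$ and $T_\infty$ is not shown to be maximal. Maximality also yields a counterpart of the unboundedness result \cite[Theorem~1.2]{LaSt2024}.

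\begin{corollary}\label{cor:ub}
If $T_\infty<\infty$, then the norms of $u_\gamma$ and of $v_\gamma$ in $L_2((0,T_\infty)\times\Omega)$ both tend to infinity as $\gamma\to\infty$.
\end{corollary}

The proof in \cite{LaSt2024}, the only one we know of, is by compactness. Bounds independent of $\gamma$ are derived from an entropy functional for short times and from a Liapunov functional of \eqref{PS} for subcritical mass, and are then upgraded to $L_2$-bounds. The Aubin-Lions and Ehrling lemmas give a convergent subsequence, and a separate uniqueness theorem for \eqref{KS} gives convergence of the whole family. For a related system with indirect signalling, convergence rates are obtained in \cite{BHTT2025}, again on the basis of uniform bounds.

We estimate the distance to the limit directly. The obvious comparison functions for $(u_\gamma,v_\gamma)$ are
\begin{equation}\label{uv}
u:=\frac{\theta n}{1+\theta},\qquad v:=\frac{n}{1+\theta},
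\end{equation}
but they have two drawbacks. The error does not vanish initially unless $u_0=\theta v_0$. Moreover, the equation for $v_\gamma-v$ contains $\partial_t v$, which for a weak-strong solution is only known to take values in $W_2^1(\Omega)'$, and has no diffusion to absorb it. Both drawbacks disappear if the switching law itself is used to divide $n$ into two parts:
\begin{equation}\label{split}
\bar u_\gamma+\bar v_\gamma=n,\qquad \partial_t\bar v_\gamma=\gamma(\bar u_\gamma-\theta\bar v_\gamma),\qquad \bar v_\gamma(0)=v_0 .
\end{equation}
The error $(u_\gamma-\bar u_\gamma,v_\gamma-\bar v_\gamma,w_\gamma-w)$ then starts from zero, and the only term with a factor $\gamma$ in its energy balance has a good sign. On the other hand, $\bar v_\gamma$ is just a mollification of $v$ in time, and so converges to $v$.

The ingredients have precedents. Comparing with a corrected limit solution and closing the estimate by continuity is standard for relaxation limits \cite{Yon1999}; see also \cite{LaTz2013}, and \cite{IMN2006} for error estimates in a fast switching problem. The exponential mollification is the one used by Landes \cite{Lan1981}. The weighted $L_2$-norm in which we measure the error is applied to $(u_\gamma,v_\gamma)$ itself in \cite{LaSt2024}, and we treat the chemotactic terms as in the uniqueness proof of \cite[Appendix~C]{LaSt2024}, which goes back to \cite{HoWi2005}. Our contribution is the choice \eqref{split}, which makes one such estimate sufficient.

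Section~\ref{sec:wp} fixes the notions of solution and recalls some linear theory. Convergence is proved in Section~\ref{sec:cv}. What remains is the classical existence theory for \eqref{KS} \cite{Bil1998,GaZa1998,NSY1997}. To keep the argument complete, we prove the part we need in Section~\ref{sec:ks}, using the Moser-Trudinger inequality stated in Appendix~\ref{sec:mt}. Section~\ref{sec:pf} concludes the proofs and lists the changes needed when both phenotypes diffuse. No result of \cite{LaSt2024} is used.

\section{Well-posedness}\label{sec:wp}

We write $Q_T:=(0,T)\times\Omega$, $\|\cdot\|_p$ for the norm of $L_p(\Omega)$, and $W^2_{p,\mathcal B}(\Omega)$ for the functions in $W_p^2(\Omega)$ with vanishing normal derivative. By \cite[Theorem~1.1]{LaSt2021}, for $\gamma>0$ and data as in \eqref{ic}, the system \eqref{PS} has a unique global non-negative weak solution in $W_3^1(\Omega)$, and
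\begin{equation}\label{reg}
\begin{split}
u_\gamma,w_\gamma&\in C([0,\infty),W_3^1(\Omega))\cap C((0,\infty),W^2_{3,\mathcal B}(\Omega))\cap C^1((0,\infty),L_3(\Omega)),\\
v_\gamma&\in C^1([0,\infty),W_3^1(\Omega)).
\end{split}
\end{equation}
This is the solution meant in Theorem~\ref{thm:main}. We use nothing about it beyond \eqref{PS} and \eqref{reg}.

The two-dimensional Gagliardo-Nirenberg inequality reads
\begin{equation}\label{GN}
\|z\|_4^4\le c_0\|z\|_{W_2^1}^2\|z\|_2^2,\qquad z\in W_2^1(\Omega).
\end{equation}
With H\"older's and Young's inequalities it gives, for $a\in L_4(\Omega)$ and $\varepsilon>0$,
\begin{equation}\label{prod}
\|az\|_2^2\le\varepsilon\|z\|_{W_2^1}^2+\frac{c_0}{4\varepsilon}\|a\|_4^4\|z\|_2^2 ,
\end{equation}
where either factor may be vector-valued. Next, set
\begin{align*}
X_T&:=W_2^1((0,T),W_2^1(\Omega)')\cap L_2((0,T),W_2^1(\Omega))\subset C([0,T],L_2(\Omega)),\\
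Y_T&:=W_2^1((0,T),L_2(\Omega))\cap L_2((0,T),W^2_{2,\mathcal B}(\Omega))\subset C([0,T],W_2^1(\Omega)).
\end{align*}
By \eqref{GN}, elements of $X_T$ and gradients of elements of $Y_T$ belong to $L_4(Q_T)$. For $J\in L_2(\Omega;\RR^2)$ we define $\dv J\in W_2^1(\Omega)'$ by $\langle\dv J,\varphi\rangle:=-\int_\Omega J\cdot\nabla\varphi\dd x$, which incorporates the no-flux condition.

\begin{definition}\label{def:ws}
Let $(n_0,w_0)\in L_{2,+}(\Omega)\times W^1_{2,+}(\Omega)$. A \emph{weak-strong solution} to \eqref{KS} on $[0,T]$ is a pair of non-negative functions $(n,w)\in X_T\times Y_T$ with $(n,w)(0)=(n_0,w_0)$ which, for a.e.\ $t\in(0,T)$, satisfies \eqref{KS1} in $W_2^1(\Omega)'$ and \eqref{KS2} in $L_2(\Omega)$.
\end{definition}

In view of the embeddings above, this is equivalent to \cite[Definition~C.1]{LaSt2024}. We also recall the $L_2$-theory of the heat equation, see for instance \cite[Chapter~XVIII]{DaLi1992}.

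\begin{lemma}\label{lem:lin}
\textup{(a)} For $z_0\in L_2(\Omega)$ and $J\in L_2(Q_T;\RR^2)$, there is a unique $z\in X_T$ with $\partial_tz=\kappa\dv(\nabla z-J)$ and $z(0)=z_0$. It satisfies
\begin{equation}\label{lina}
\ddt\|z\|_2^2+\kappa\|\nabla z\|_2^2\le\kappa\|J\|_2^2 .
\end{equation}

\textup{(b)} For $z_0\in W_2^1(\Omega)$ and $f\in L_2(Q_T)$, there is a unique $z\in Y_T$ with $\partial_tz=D\Delta z-\alpha z+f$ and $z(0)=z_0$. It is non-negative if $z_0$ and $f$ are, and
\begin{equation}\label{linb}
\ddt\|z\|_{W_2^1}^2+\delta\|z\|_{W_2^2}^2\le c_1\|f\|_2^2 ,
\end{equation}
where $\delta>0$ and $c_1>0$ depend only on $\Omega$, $D$, and $\alpha$.
\end{lemma}

The two inequalities follow by testing with $z$ and $z-\Delta z$, respectively, using elliptic regularity for the second. Finally, we shall use the standard chain rule: if $z\in X_T$ and $\beta\in C^1(\RR)$ has a Lipschitz continuous derivative, then $t\mapsto\int_\Omega\beta(z)\dd x$ is absolutely continuous with derivative $\langle\partial_tz,\beta'(z)\rangle$.

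\section{Convergence}\label{sec:cv}

In this section we show that convergence holds as long as the limit system has a solution.

\begin{proposition}\label{prop:cv}
Assume \eqref{ic}, let $T\in(0,\infty)$, and let $(n,w)$ be any weak-strong solution to \eqref{KS} on $[0,T]$. Then \eqref{cv} holds, and $(u_\gamma,v_\gamma)$ converges in $L_2(Q_T;\RR^2)$ to the pair $(u,v)$ defined in \eqref{uv}. In particular, there is at most one such solution.
\end{proposition}

Throughout the section, $C$ and $C_1$ are positive constants depending only on $\Omega$, $\theta$, $D$, and $\alpha$. We first examine the splitting \eqref{split}.

\begin{lemma}\label{lem:split}
Problem \eqref{split} has a solution $(\bar u_\gamma,\bar v_\gamma)\in X_T\times W_2^1((0,T),W_2^1(\Omega))$, and
\[
r_\gamma:=\bar u_\gamma-u=v-\bar v_\gamma
\]
tends to zero in $L_2((0,T),W_2^1(\Omega))$ and in $L_4(Q_T)$ as $\gamma\to\infty$.
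\end{lemma}

\begin{proof}
With $\lambda:=(1+\theta)\gamma$ and $\bar u_\gamma:=n-\bar v_\gamma$, the differential equation in \eqref{split} reads $\partial_t\bar v_\gamma=\lambda(v-\bar v_\gamma)$. We solve it in $W_2^1(\Omega)$, which gives the stated regularity. If we extend $v$ by $v(t):=v_0$ for $t<0$, the solution is
\[
\bar v_\gamma(t)=e^{-\lambda t}v_0+\int_0^t\lambda e^{-\lambda(t-s)}v(s)\dd s=\int_0^\infty e^{-\sigma}v(t-\sigma/\lambda)\dd\sigma .
\]
Let $Z$ be either $L_2((0,T),W_2^1(\Omega))$ or $L_4(Q_T)$. Both $v$ and the time-independent function $v_0$ belong to $Z$, and
\[
\|r_\gamma\|_Z\le\int_0^\infty e^{-\sigma}\,\|v-v(\cdot-\sigma/\lambda)\|_Z\dd\sigma .
\]
The norm under the integral is at most $2\|v\|_Z+\|v_0\|_Z$, and tends to zero for each $\sigma$ by continuity of translations. Dominated convergence completes the proof.
\end{proof}

We now set $U:=u_\gamma-\bar u_\gamma$, $V:=v_\gamma-\bar v_\gamma$, $W:=w_\gamma-w$, and
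\[
E:=\|U\|_2^2+\theta\|V\|_2^2+\|W\|_{W_2^1}^2,\qquad G:=\|U\|_{W_2^1}^2+\delta\|W\|_{W_2^2}^2 .
\]
By \eqref{reg} and Lemma~\ref{lem:split}, $E$ is continuous on $[0,T]$ and locally absolutely continuous on $(0,T]$, with $E(0)=0$.

\begin{lemma}\label{lem:err}
Almost everywhere in $(0,T)$,
\begin{equation}\label{err}
\frac{\mathrm{d}E}{\mathrm{d}t}+\Big(\frac12-C_1E^2\Big)G\le C_1(\psi_\gamma E+\rho_\gamma),
\end{equation}
where $\psi_\gamma:=1+\|\nabla w\|_4^4+\|\bar u_\gamma\|_4^4$ and $\rho_\gamma:=\|r_\gamma\|_{W_2^1}^2+\|r_\gamma\|_4^2\|\nabla w\|_4^2$.
\end{lemma}

\begin{proof}
By \eqref{KS1} and \eqref{split}, $\partial_t\bar u_\gamma=\dv(\nabla u-u\nabla w)-\gamma(\bar u_\gamma-\theta\bar v_\gamma)$. Subtracting the equations for $\bar u_\gamma$, $\bar v_\gamma$, and $w$ from \eqref{PS}, we find
\begin{align*}
\partial_tU&=\dv(\nabla U-J)-\gamma(U-\theta V),\\
\partial_tV&=\gamma(U-\theta V),\\
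\partial_tW&=D\Delta W-\alpha W+V-r_\gamma,
\end{align*}
with
\begin{equation}\label{J}
J:=U\nabla w_\gamma+\bar u_\gamma\nabla W+(r_\gamma\nabla w-\nabla r_\gamma).
\end{equation}
Testing the first two equations with $2U$ and $2\theta V$ gives
\[
\ddt\big(\|U\|_2^2+\theta\|V\|_2^2\big)+\|\nabla U\|_2^2+2\gamma\|U-\theta V\|_2^2\le\|J\|_2^2 .
\]
We drop the term with the factor $\gamma$, add \eqref{linb} for $W$, and apply \eqref{prod} with $z=U$ and with $z=\nabla W$:
\begin{align*}
\frac{\mathrm{d}E}{\mathrm{d}t}+G&\le3\|U\nabla w_\gamma\|_2^2+3\|\bar u_\gamma\nabla W\|_2^2+C(E+\rho_\gamma)\\
&\le\frac G2+C\big(1+\|\nabla w_\gamma\|_4^4+\|\bar u_\gamma\|_4^4\big)E+C\rho_\gamma .
\end{align*}
Since $\|\nabla w_\gamma\|_4^4\le8\|\nabla w\|_4^4+8\|\nabla W\|_4^4\le8\|\nabla w\|_4^4+CEG$ by \eqref{GN}, this proves \eqref{err}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cv}]
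As $u$ and $\nabla w$ belong to $L_4(Q_T)$, Lemma~\ref{lem:split} shows that $\psi_\gamma$ stays bounded and $\rho_\gamma\to0$ in $L_1(0,T)$ as $\gamma\to\infty$. Hence
\[
\varepsilon_\gamma:=C_1\|\rho_\gamma\|_{L_1(0,T)}\exp\big(C_1\|\psi_\gamma\|_{L_1(0,T)}\big)\longrightarrow0 .
\]
Take $\gamma$ so large that $\varepsilon_\gamma<\eta:=(2C_1)^{-1/2}$, and let $\tau\in(0,T]$ be maximal such that $E\le\eta$ on $[0,\tau]$. On this interval the coefficient of $G$ in \eqref{err} is non-negative, so that $E\le\varepsilon_\gamma<\eta$ there by Gronwall's lemma. The continuity of $E$ forces $\tau=T$. Thus $\sup_{[0,T]}E\le\varepsilon_\gamma$, and the convergences follow from
\[
n_\gamma-n=U+V,\qquad u_\gamma-u=U+r_\gamma,\qquad v_\gamma-v=V-r_\gamma .
\]
Finally, two weak-strong solutions on $[0,T]$ are limits of the same family $(n_\gamma,w_\gamma)$, and therefore coincide.
\end{proof}

\section{The limit system}\label{sec:ks}

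It remains to provide a solution to \eqref{KS} to which Proposition~\ref{prop:cv} applies. The existence statements below are classical, and so are the methods \cite{Bil1998,GaZa1998,NSY1997}. Constants $C$ may now also depend on $(n_0,w_0)$, but not on $T$.

\begin{proposition}\label{prop:ks}
Assume \eqref{ic} with $M=\|n_0\|_1>0$, and let $T_\infty$ be the supremum of all $T$ such that \eqref{KS} has a weak-strong solution on $[0,T]$.
\begin{itemize}
\item[(a)] We have $T_\infty>0$, and these solutions are restrictions of a single pair $(n,w)$ defined on $[0,T_\infty)$. If $T_\infty<\infty$, then $n\notin L_2(Q_{T_\infty})$.
\item[(b)] If $M<4\pi(1+\theta)D$, then $T_\infty=\infty$.
\end{itemize}
\end{proposition}

\subsection{Small time existence}

\begin{lemma}\label{lem:loc}
For every $(n_0,w_0)\in L_{2,+}(\Omega)\times W^1_{2,+}(\Omega)$ there is $T>0$ such that \eqref{KS} has a weak-strong solution on $[0,T]$.
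\end{lemma}

\begin{proof}
Let $T\le1$ and let $B$ be the closed unit ball of $Z:=L_4(Q_T)$. For $m\in B$, let $\Psi(m)\in Y_T$ be given by Lemma~\ref{lem:lin}(b) with $z_0=w_0$ and $f=m_+/(1+\theta)$. Let $\Phi(m)\in X_T$ be given by Lemma~\ref{lem:lin}(a) with $z_0=n_0$ and $J=m_+\nabla\Psi(m)$. Applying \eqref{linb} and \eqref{lina} to differences and using \eqref{GN}, we obtain, for $m,\tilde m\in B$,
\begin{align*}
\|\nabla\Psi(m)-\nabla\Psi(\tilde m)\|_Z&\le C\|m-\tilde m\|_{L_2(Q_T)}\le CT^{1/4}\|m-\tilde m\|_Z,\\
\|\Phi(m)-\Phi(\tilde m)\|_Z&\le C\|m_+\nabla\Psi(m)-\tilde m_+\nabla\Psi(\tilde m)\|_{L_2(Q_T)}\\
&\le C\big(\|\nabla\Psi(0)\|_Z+T^{1/4}\big)\|m-\tilde m\|_Z .
\end{align*}
The functions $\nabla\Psi(0)$ and $\Phi(0)$ are restrictions of fixed elements of $L_4(Q_1)$, so their norms in $Z$ tend to zero with $T$. For small $T$, therefore, $\Phi$ is $\frac12$-Lipschitz on $B$ and $\|\Phi(0)\|_Z\le\frac12$. It then maps $B$ into itself and has a fixed point $n$. Testing the equation for $n$ with $\min\{n,0\}$, whose gradient vanishes where $n_+\ne0$, shows that $n\ge0$. Hence $(n,\Psi(n))$ is a weak-strong solution.
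\end{proof}

\subsection{A global estimate}

The next proof combines the Liapunov functional of \cite{GaZa1998,NSY1997} with the usual way of exploiting an entropy bound by truncation, compare \cite{BHN1994} and \cite[Section~4.1]{LaSt2024}.

\begin{lemma}\label{lem:glob}
If $0<M<4\pi(1+\theta)D$, then every weak-strong solution to \eqref{KS} on $[0,T]$ satisfies $\|n\|_{L_2(Q_T)}^2\le C(1+T)$.
\end{lemma}

\begin{proof}
Testing \eqref{KS1} with $1$ gives $\|n(t)\|_1=M$. Set
\[
H:=\int_\Omega n\ln n\dd x\ge-|\Omega|,\qquad I:=\int_{\{n>0\}}\frac{|\nabla n|^2}{n}\dd x .
\]
We apply the chain rule with $\beta(s)=(s+\varepsilon)\ln(s+\varepsilon)$ for $s\ge0$, integrate in time, and let $\varepsilon\to0$. Since $\nabla n=0$ a.e.\ on $\{n=0\}$, monotone and dominated convergence show that $I\in L_1(0,T)$ and that $H$ is absolutely continuous, with
\begin{equation}\label{ent}
\frac{\mathrm{d}H}{\mathrm{d}t}+\kappa I=\kappa\int_\Omega\nabla n\cdot\nabla w\dd x=-\kappa\int_\Omega n\Delta w\dd x .
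\end{equation}

We first bound $H$ from above. Testing \eqref{KS1} with $w$ and \eqref{KS2} with $\partial_tw$, we infer from \eqref{ent} that
\[
F:=H-\int_\Omega nw\dd x+\frac{1+\theta}{2}\big(D\|\nabla w\|_2^2+\alpha\|w\|_2^2\big)
\]
satisfies
\[
\frac{\mathrm{d}F}{\mathrm{d}t}=-\kappa\int_{\{n>0\}}\frac{|\nabla n-n\nabla w|^2}{n}\dd x-(1+\theta)\|\partial_tw\|_2^2\le0 .
\]
Let $b:=4\pi(1+\theta)D/M>1$. Jensen's inequality for the probability measure $n\dd x/M$ and the Moser-Trudinger inequality \eqref{MT} give
\begin{align*}
\int_\Omega nw\dd x-\frac Hb&=\frac1b\int_{\{n>0\}}n\ln\frac{e^{bw}}{n}\dd x\le\frac Mb\ln\Big(\frac1M\int_\Omega e^{bw}\dd x\Big)\\
&\le\frac{Mb}{8\pi}\|\nabla w\|_2^2+\frac{M}{|\Omega|}\|w\|_1+C\le\frac{1+\theta}{2}\big(D\|\nabla w\|_2^2+\alpha\|w\|_2^2\big)+C .
\end{align*}
Thus $(1-1/b)H\le F+C\le F(0)+C$, and $H\le C$ on $[0,T]$.

Next, let $K>1$. By the Cauchy-Schwarz inequality,
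\[
\|\nabla(n-K)_+\|_1^2\le I\int_{\{n>K\}}n\dd x\le\frac{H+|\Omega|}{\ln K}\,I .
\]
Since $n\le(n-K)_++K$ and $W_1^1(\Omega)$ embeds in $L_2(\Omega)$, it follows that
\begin{equation}\label{nI}
\|n\|_2^2\le\frac{C}{\ln K}\,I+CK^2 ,
\end{equation}
with $C$ independent of $K$. On the other hand, integrating \eqref{ent} and estimating $\Delta w$ by \eqref{linb}, we have
\begin{equation}\label{In}
\int_0^TI\dd t\le C+\|n\|_{L_2(Q_T)}\|\Delta w\|_{L_2(Q_T)}\le C\big(1+\|n\|_{L_2(Q_T)}^2\big).
\end{equation}
To conclude, integrate \eqref{nI} over $(0,T)$, insert \eqref{In}, and fix $K$ so large that the term $\|n\|^2_{L_2(Q_T)}$ on the right is absorbed.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ks}}

\begin{proof}
The first assertion of (a) follows from Lemma~\ref{lem:loc} and the uniqueness in Proposition~\ref{prop:cv}. Suppose that $T_\infty<\infty$ and $n\in L_2(Q_{T_\infty})$. Then $w\in Y_{T_\infty}$ by Lemma~\ref{lem:lin}(b), so that $\nabla w\in L_4(Q_{T_\infty})$. By \eqref{lina} and \eqref{prod},
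\[
\ddt\|n\|_2^2+\frac\kappa2\|\nabla n\|_2^2\le C\big(1+\|\nabla w\|_4^4\big)\|n\|_2^2\qquad\text{a.e.\ in }(0,T_\infty).
\]
Gronwall's lemma and \eqref{GN} give $n\in L_4(Q_{T_\infty})$. Hence $n\nabla w\in L_2(Q_{T_\infty})$, and $n\in X_{T_\infty}$ by Lemma~\ref{lem:lin}(a). In particular, $(n,w)(T_\infty)$ exists in $L_{2,+}(\Omega)\times W^1_{2,+}(\Omega)$, and Lemma~\ref{lem:loc} continues the solution beyond $T_\infty$. This contradiction proves (a). Assertion (b) follows from (a) and Lemma~\ref{lem:glob}.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:ub}}\label{sec:pf}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $T_\infty$ and $(n,w)$ from Proposition~\ref{prop:ks} and apply Proposition~\ref{prop:cv} for each $T\in(0,T_\infty)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ub}]
For $T<T_\infty$, Proposition~\ref{prop:cv} gives
\[
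\liminf_{\gamma\to\infty}\|u_\gamma\|_{L_2(Q_{T_\infty})}\ge\|u\|_{L_2(Q_T)}=\kappa\|n\|_{L_2(Q_T)} .
\]
The right-hand side tends to infinity as $T\to T_\infty$ by Proposition~\ref{prop:ks}(a). The same argument applies to $v_\gamma$.
\end{proof}

\begin{remark}
It is left open in \cite{LaSt2024} whether the theorem persists when a term $d\Delta v_\gamma$, $d>0$, is added to \eqref{PS2} with a Neumann condition, because no Liapunov functional seems to be available for that system. The proof above does not need one. It applies in two dimensions to global solutions which are classical for $t>0$ and continuous at $t=0$ in $L_2(\Omega)^2\times W_2^1(\Omega)$, such as those of \cite[Proposition~1.1]{PaWi2023}, after the following changes.

The term $d\Delta v$ is added to \eqref{KS1}, and $d\Delta\bar v_\gamma$ to the differential equation in \eqref{split}. Then
\[
\bar v_\gamma(t)=\int_0^\infty e^{-\sigma}S\big(\min\{t,\sigma/\lambda\}\big)\,v(t-\sigma/\lambda)\dd\sigma ,
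\]
where $S(t)=e^{td\Delta}$ is the Neumann heat semigroup. We have $\bar u_\gamma,\bar v_\gamma\in X_T$, and $r_\gamma\to0$ as in Lemma~\ref{lem:split}, because $S$ is contractive and strongly continuous on $W_2^1(\Omega)$ and on $L_4(\Omega)$. In Lemma~\ref{lem:err}, the equation for $V$ gains the dissipative term $d\Delta V$, and $\nabla r_\gamma$ in \eqref{J} is multiplied by $1-d$, so \eqref{err} remains true. Finally, with $\chi:=\theta/(\theta+d)$, the pair $(\chi n,\chi w)$ solves \eqref{KS} with $\kappa$ replaced by $(\theta+d)/(1+\theta)$, and the value of $\kappa>0$ plays no role in the existence arguments of Section~\ref{sec:ks}. Hence \eqref{cv} holds for every $T$ below the maximal existence time of the limit, which is infinite if $\chi M<4\pi(1+\theta)D$.
\end{remark}

\appendix
\section{The Moser-Trudinger inequality}\label{sec:mt}

The following consequence of \cite[Proposition~2.3]{ChYa1988} can be found in \cite[Corollary~2.7]{GaZa1998} and \cite[Section~2]{NSY1997}. For a bounded domain $\Omega\subset\RR^2$ with smooth boundary there is a constant $C_\Omega$ such that
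\begin{equation}\label{MT}
\ln\int_\Omega e^{|z|}\dd x\le\frac{\|\nabla z\|_2^2}{8\pi}+\frac{\|z\|_1}{|\Omega|}+C_\Omega,\qquad z\in W_2^1(\Omega).
\end{equation}

\end{document}
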